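\documentclass[envcountsame]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\exptime}{\textsc{exptime}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\lp}{$\dia{\mathrm{lp}}$}
\newcommand{\opp}{{\sim}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\older}{\sqsubset}
\newcommand{\ok}{\checkmark}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\ppr}{\mathrm{ppr}}
\newcommand{\prs}{\mathrm{prs}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\defer}{\mathrm{defer}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\closed}{\mathtt{closed}}
\newcommand{\open}{\mathtt{open}}
\newcommand{\issat}{\texttt{is-sat}}
\newcommand{\expand}{\texttt{expand}}
\newcommand{\detsts}{\texttt{det-status}}

\begin{document}
\pagestyle{plain}

\title{A Short Correctness Proof for Cut-free Tableaux for Propositional Dynamic Logic with Converse}
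\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained correctness proof for the cut-free tableau algorithm of Gor\'e and Widmann for propositional dynamic logic with converse. It reads the algorithm's ``potential rescuers'' as exits of paths in one finite graph, and it follows a model through the tableau with a single integer rank. Termination, soundness and completeness hold for every order of rule applications. The \exptime{} bound was also claimed for every order, but is false in that generality: we exhibit runs of doubly exponential length. We prove the bound under a condition on the order which is necessary and sufficient, and which a first-in first-out queue satisfies.
\end{abstract}

\section{Introduction}

Propositional dynamic logic~\cite{FL} has a modality for each regular program. Its extension CPDL also lets programs run backwards, and has an \exptime{}-complete satisfiability problem~\cite{Vardi}. A tableau method for CPDL must check that iterations terminate while allowing a world to impose formulae on its predecessor.

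De Giacomo and Massacci~\cite{DM} and Nguyen and Sza{\l}as~\cite{NSconv} handle converse by analytic cut. Gor\'e and Widmann~\cite{GW} avoid cut and detect unfulfillable eventualities while the tableau is still growing. Their correctness proof fills a long appendix; see also Widmann's thesis~\cite{Widmann}. Kaminski and Smolka~\cite{KS} give an abstract account of such incremental methods, but only for simple eventualities and without converse. Nguyen~\cite{Nguyen} treats an extension of CPDL by a different cut-free algorithm.

We give a simpler proof of the main theorem of~\cite{GW}, for the same algorithm and without using any lemma of that paper. One statement about reachability replaces its graph chains, their nested case analysis, and its recursive invariant on rescuers. One inequality between integers replaces its coherent families of model chains.

The theorem needs one correction. The algorithm may apply its rules in any order, and Section~\ref{sec:example} shows that some orders take doubly exponential time. We therefore prove termination and correctness for all orders, and the \exptime{} bound for exactly those orders for which it is true. These include the natural form of the update queue proposed in~\cite[Sect.~5]{GW}. The proof is in the appendix and does not depend on the example.

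Several ingredients are borrowed. The model built from open states, and the idea of realising a node while avoiding its alternative sets, are from~\cite{GW}. Testing eventualities by reachability goes back to Pratt~\cite{Pratt}, and our paths are close to the traces of~\cite{NS}. Our rank is a simple form of the signatures of Streett and Emerson~\cite{SE}. Lemma~\ref{lem:exits} is the usual invariant of vertex elimination for path problems~\cite{Tarjan}. The doubling in the example resembles the exponential executions of the asynchronous Bellman--Ford algorithm~\cite{Lynch}.

\section{Syntactic Preliminaries}

A \emph{literal program} $l$ is an atomic program $a$ or its converse $a^-$, and $l^\smile$ is the opposite literal. All formulae are in negation normal form:
\begin{align*}
\varphi &::= p \mid \neg p \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \dia{\gamma}\varphi \mid [\gamma]\varphi\\
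\gamma &::= l \mid \gamma;\gamma \mid \gamma\cup\gamma \mid \gamma^* \mid \varphi?
\end{align*}
We write $\opp\varphi$ for the negation normal form of $\neg\varphi$. The \emph{size} of a formula counts its literals, its literal programs and its symbols $\land$, $\lor$, $;$, $\cup$, $^*$, $?$. Thus $\varphi$ and $\opp\varphi$ have equal size. In a model, $R_{a^-}$ is the converse of $R_a$; the relations $R_\gamma$ and the truth relation $w\Vdash\varphi$ are otherwise as usual.

An $\alpha$-formula is equivalent to the conjunction of its \emph{components}, and a $\beta$-formula to their disjunction:
\[
\begin{array}{c|c|c|c|c|c|c}
\alpha & \varphi\land\psi & [\gamma\cup\delta]\varphi & [\gamma^*]\varphi & \dia{\psi?}\varphi & \dia{\gamma;\delta}\varphi & [\gamma;\delta]\varphi\\ \hline
\alpha_1 & \varphi & [\gamma]\varphi & \varphi & \varphi & \dia{\gamma}\dia{\delta}\varphi & [\gamma][\delta]\varphi\\
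\alpha_2 & \psi & [\delta]\varphi & [\gamma][\gamma^*]\varphi & \psi & &
\end{array}
\]
\[
\begin{array}{c|c|c|c|c}
\beta & \varphi\lor\psi & \dia{\gamma\cup\delta}\varphi & \dia{\gamma^*}\varphi & [\psi?]\varphi\\ \hline
\beta_1 & \varphi & \dia{\gamma}\varphi & \varphi & \varphi\\
\beta_2 & \psi & \dia{\delta}\varphi & \dia{\gamma}\dia{\gamma^*}\varphi & \opp\psi
\end{array}
\]
If $\alpha$ or $\beta$ begins with a diamond, we write $\alpha\red\alpha_1$, or $\beta\red\beta_1$ and $\beta\red\beta_2$. An \emph{\lp-formula} has the form $\dia{l}\chi$. An \emph{eventuality} has the form $\dia{\gamma_1}\dots\dia{\gamma_k}\dia{\gamma^*}\chi$ with $k\ge0$.

\section{An Overview of the Proof}

\paragraph{Rescuers are Exits.}
Following an eventuality through the tableau gives a path in a graph $T$ of node-formula pairs, with a sink $\ok$ for fulfilment. The rescuers stored at a node $x$ are the places where such paths first leave the nodes that are no newer than $x$. So a node without rescuers can reach neither $\ok$ nor unexplored nodes, and in the final graph every pair reaches $\ok$. The second fact yields a model.

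\paragraph{Ranks.}
In a given model, each true eventuality needs some least number of steps to be fulfilled. We follow the model through the tableau and always reduce an eventuality to a formula that needs fewer steps. Such a walk avoids closed nodes and cannot postpone fulfilment for ever. By the first fact above, the node it starts from is not closed for lack of rescuers.

\paragraph{Updates.}
Only exponentially many steps change anything other than rescuers. Between two such steps, information flows only from older to newer nodes. This gives termination, and the time bound provided that the oldest outdated node is not kept waiting too long.

\section{The Algorithm}

We restate the algorithm of~\cite{GW}, merging its three status procedures.

\paragraph{Nodes.}
A node $x$ carries a formula set $\Gamma_x$ and is a \emph{state} or a \emph{non-state}. A non-state has a parent state $\pst_x$, a parent program $\ppr_x$ and an \emph{annotation} $\ann_x$. This is a partial map sending eventualities $\varphi\in\Gamma_x$ to formulae $\psi\in\Gamma_x$ with $\varphi\red\psi$. States have the empty annotation. To \emph{extend} a non-state $x$ by $\Delta$ is to give it a new non-state child with the set $\Gamma_x\cup\Delta$ and the same $\pst$, $\ppr$ and $\ann$.

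A node is created unexpanded. It is \emph{undefined} until it receives a status $\open(\prs_x,\alt_x)$ or $\closed(\alt_x)$; the latter is final. Here $\alt_x$ is a set of formula sets, the \emph{alternative sets}, and is empty while $x$ is undefined. We write $y\older x$ ($y$ is \emph{older}) if $y$ is defined and $x$ is undefined or was defined later. We write $y\sqsubseteq x$ if $y\older x$ or $y=x$.

\paragraph{Procedure \expand$(x)$.}
If $\Gamma_x$ contains some $\varphi$ and $\opp\varphi$, or $\ann_x$ has a cycle, then $x$ becomes $\closed(\emptyset)$. Otherwise the first applicable case is used.
\begin{itemize}
\item If $x$ is a state, each $\dia{l}\chi\in\Gamma_x$ gets a new non-state child, its \emph{successor}. This has the set $\{\chi\}\cup\{\psi\mid[l]\psi\in\Gamma_x\}$, parent state $x$, parent program $l$ and empty annotation.
\item If some $\alpha\in\Gamma_x$ has a component outside $\Gamma_x$ or is an unannotated eventuality, choose one and extend $x$ by the set of its components.
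\item If some $\beta\in\Gamma_x$ has no component in $\Gamma_x$ or is an unannotated eventuality, choose one and extend $x$ by $\{\beta_1\}$ and by $\{\beta_2\}$.
\item Otherwise $x$ is \emph{special}. The state with the set $\Gamma_x$, created if it does not exist, becomes a child of $x$. We call it the \emph{state of} $x$.
\end{itemize}
In the middle two cases $x$ is an \emph{$\alpha/\beta$-node}. If the chosen formula is an eventuality, the child annotates it with $\alpha_1$ or $\beta_i$, respectively. For a special node $x$, let $\defer(x,\varphi)$ be the result of applying $\ann_x$ to $\varphi$ as often as possible. It is an \lp-formula or a non-eventuality.

\paragraph{Procedure \detsts$(x)$.}
The first result reached is returned.
\begin{enumerate}
\item[(S1)] If $x$ is special, let $\Delta_x:=\{\psi\mid[\ppr_x^\smile]\psi\in\Gamma_x\}\setminus\Gamma_{\pst_x}$. If $\Delta_x\ne\emptyset$, then $x$ is \emph{incompatible} and the result is $\closed(\{\Delta_x\})$. If not, extend $x$ by each alternative set of its state by which it has not yet been extended.
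\item[(S2)] If $x$ is a state with a closed child $y$, the result is $\closed(\alt_y)$.
\item[(S3)] Let $\alt$ be the union of the $\alt_y$ over the non-state children $y$ of $x$. If $x$ is a non-state with only closed children, the result is $\closed(\alt)$. Otherwise it is $\open(\prs,\alt)$, with $\prs$ computed as follows.
\end{enumerate}

\paragraph{Potential Rescuers.}
A \emph{pair at} $x$ is $(x,\varphi)$, where $\varphi\in\Gamma_x$ is an eventuality, and is an \lp-formula if $x$ is a state. We draw \emph{arrows} to pairs and to a symbol $\ok$:
\begin{itemize}
\item at a state, $(x,\dia{l}\chi)\to(y,\chi)$ for the successor $y$ of $\dia{l}\chi$;
\item at an $\alpha/\beta$-node, $(x,\varphi)\to(y,\varphi)$ for every child $y$;
\item at a special node, $(x,\varphi)\to(y,\defer(x,\varphi))$ for every child $y$ if $\defer(x,\varphi)$ is an eventuality, and $(x,\varphi)\to\ok$ if it is not.
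\end{itemize}
For a pair $P=(x,\varphi)$ at an open node, $\prs(P):=\prs_x(\varphi)$ is a set of pairs or the value $\bot$ (``fulfilled''). We identify all sets containing $\ok$ with $\bot$; the operations below respect this identification. Put $D_x(\ok):=\{\ok\}$, and for a pair $Q$ at $y$ put
\[
D_x(Q):=\begin{cases}
\emptyset & \text{if $y$ is closed,}\\
\bigcup_{Q'\in\prs(Q)}D_x(Q') & \text{if $y$ is open and $y\older x$,}\\
\{Q\} & \text{otherwise.}
\end{cases}
\]
This is \texttt{det-prs-child} of~\cite{GW}; its values are cached during each call of \detsts. For $P$ at $x$, let $\Lambda(P):=\bigcup_{P\to Q}D_x(Q)$. To obtain $\prs(P)$, start from $\Lambda(P)$, keep adding $\Lambda(P')$ for every pair $P'$ at $x$ obtained so far, and finally delete the pairs at $x$. This is \texttt{filter}. Pairs stored at $y$ thus lie at nodes $z$ with $y\older z$, so the recursion for $D_x$ terminates.

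\paragraph{Procedure \issat$(\phi)$.}
Start with a state $\rt$ carrying $\{\dia{d}\phi\}$, where the atomic program $d$ does not occur in $\phi$. Apply these rules, in any order, while possible.
\begin{description}
\item[Rule 1.] Expand an unexpanded node.
\item[Rule 2.] \emph{Define} an expanded, undefined node $x$: give it the status \detsts$(x)$.
\item[Rule 3.] \emph{Update} an outdated node $x$: give it the status \detsts$(x)$.
\item[Rule 4.] If no node is outdated and $\prs(P)=\emptyset$ for a pair $P$ at an open node $x$, give $x$ the status $\closed(\alt_x)$.
\end{description}
Then return true iff $\rt$ is open. Here an open node is \emph{outdated} if \detsts{} would change its status or add a child to it. (In~\cite{GW} missing children are added by the call of \detsts{} in the test for Rule~3.)

\begin{definition}
A \emph{step} is one rule application. The oldest outdated node is called \emph{urgent}. The \emph{delay} of a run is the largest number of consecutive steps that apply Rule~3, have the same urgent node, and do not update that node.
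\end{definition}

\begin{theorem}[Soundness, Completeness and Complexity]\label{thm:main}
Let $\phi$ have size $n$. Every run of \issat$(\phi)$ terminates, and returns true iff $\phi$ is satisfiable. A run of delay $K$ takes time at most $(K+1)\cdot2^{O(n^2)}$.
\end{theorem}

\section{Implementation and Strategy}

The delay of a run is at most its length. So Theorem~\ref{thm:main} says that an order of rule applications gives exponential time if and only if it gives at most exponential delay.

The usual strategies qualify. Searching for an outdated node from oldest to newest gives delay $0$. Alternatively, keep the nodes that may be outdated in a first-in first-out queue, listing none twice. The delay is then less than the number of nodes, which is $2^{O(n^2)}$ by Prop.~\ref{prop:facts}. In both cases the algorithm runs in time $2^{O(n^2)}$, however Rules~1, 2 and~4 are interleaved with the updates.

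\section{An Example}\label{sec:example}

This section only serves to show that the delay cannot be dropped from Theorem~\ref{thm:main}.

\begin{proposition}
For $k\ge2$ there is a formula of size $O(k)$ on which some run has at least $2^{2^k-2}$ steps.
\end{proposition}
\begin{proof}
Take $\dia{a}e\land[a]\xi$, where
\[
\theta:=\bigwedge_{i=1}^k(q_i\lor\neg q_i),\quad
\xi:=[a^*](\theta\lor\theta),\quad
\pi:=\dia{b}(p\land\neg p),\quad
e:=\dia{a^*}[a^-]\pi .
\]
Every successor of $\dia{a}e$ below carries $\{e,\xi\}$. If $e$ is reduced to $\dia{a}e$, the choices for the $q_i$ lead to $h:=2^k$ states $s_1,\dots,s_h$. Each is reached along two branches, which part at $\theta\lor\theta$ and then have at least two non-states each of their own. If $e$ is reduced to $[a^-]\pi$, we reach special nodes which we call \emph{goals}. A goal is compatible iff its parent state contains $\pi$, and then its $\prs$-value for $e$ is $\bot$. We expand only the nodes mentioned, and ``upwards'' means children before parents.

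\emph{Stage 1.} Expand a path from $\rt$ to $s_h$, two such branches from $s_{j+1}$ to $s_j$ for $2\le j<h$, and one branch $B$ from $s_2$ to a special node $x$ with state $s_1$. Define the nodes of $B$ upwards, from $x$ to $s_2$.

\emph{Stage 2.} Expand $s_1$ and a branch from it to a goal, and define these nodes upwards. The goal is incompatible, so $s_1$ gets the alternative set $\{\pi\}$. It is open, since the $\beta$-nodes on the branch have unexpanded children. Update $x$, which extends it by $\{\pi\}$ to a special node $y$. Expand $y$, its state $t$ and a branch from $t$ to a goal, and define these nodes upwards. This goal is compatible, so $\prs_y(\dia{a}e)=\bot$.

\emph{Stage 3.} Define upwards the expanded nodes above $s_2$, up to and including $s_h$. Call them \emph{upper} nodes. An upper node is \emph{on} if its $\prs$-value for $e$ (for $\dia{a}e$, at a state) is $\bot$. The state $s_2$ is \emph{on} if $D_z(s_2,\dia{a}e)=\bot$ for the upper nodes $z$. All defined descendants of an upper node are older than it, so its rescuers lie at undefined nodes. Hence \detsts{} leaves an upper node open, and makes it on iff one of its children is on. So far everything is off: the rescuers stored at $s_2$ lie at $s_1$ or at undefined nodes, and those stored at $s_1$ lie at undefined nodes.

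\emph{Stage 4.} Update $B$ upwards from the parent of $x$. Each node acquires the rescuer $(y,\dia{a}e)$, so $s_2$ goes on. Now expand the successor of $\pi$ at $t$ and its contradictory child, define that successor, and update $t$ and $y$. All four become closed, so $s_2$ goes off. We say that $s_2$ has emitted one \emph{pulse}.

\emph{Doubling.} Suppose $s_j$ emits $m$ pulses in a run that updates no node above $s_j$. We may insert updates above $s_j$ without affecting the existing steps. Let $B_1,B_2$ be the two branches from $s_{j+1}$ to $s_j$, including $s_{j+1}$ but not $s_j$, and let $u$ be the lowest node of $B_2$. In each pulse, while $s_j$ is on, switch on $B_1$ upwards and also $u$. As soon as $s_j$ is off, do the following, each time upwards:
\begin{enumerate}
\item switch off $B_1$, which is possible since the highest node belonging only to $B_2$ differs from $u$ and is still off;
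\item switch on the rest of $B_2$, starting at the parent of $u$;
\item switch off $B_2$, starting at $u$.
\end{enumerate}
Each switch changes a status, so it is a legal use of Rule~3. Now $s_{j+1}$ emits $2m$ pulses. By induction $s_h$ emits $2^{h-2}$ pulses. \qed
\end{proof}

The complexity argument in the appendix of~\cite{GW} asserts that if $\prs_x$ loses information between two computations, then some node was closed between them. This is the step that fails: all switches of $s_h$ but the first come after the last closure.

\appendix

\section{Soundness, Completeness, and Complexity}

Theorem~\ref{thm:main} is the conjunction of Theorems~\ref{thm:time}, \ref{thm:sound} and~\ref{thm:complete}. The only result we import is that the Fischer--Ladner closure of $\phi$ has $O(n)$ elements~\cite{FL}. This is the least set containing $\phi$ and closed under taking components and removing a leading $\dia{l}$ or $[l]$. It contains every formula in the tableau except $\dia{d}\phi$.

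\begin{proposition}\label{prop:facts}
The following hold throughout every run.
\begin{enumerate}
\item[(i)] The alternative sets of a state $t$ are non-empty and disjoint from $\Gamma_t$. Moreover $\alt_\rt=\emptyset$.
\item[(ii)] Formula sets never shrink along an edge leaving a non-state, and a path has only $O(n)$ consecutive non-states.
\item[(iii)] There are at most $N=2^{O(n^2)}$ nodes.
\item[(iv)] The set $\alt_x$ never loses an element, except when $x$ is a state being closed.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Alternative sets arise in (S1) and are inherited only from non-state children. So each one at $t$ is $\Delta_z$ for an incompatible $z$ with $\pst_z=t$. If $t=\rt$ then $\ppr_z=d$, and no formula $[d^-]\psi$ occurs, so there is no such $z$.

(ii) The first claim is immediate. Each edge between non-states adds a formula or an annotation, by (i) in the case of (S1).

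(iii) There are $2^{O(n)}$ states, each with $O(n)$ successors. The non-states form trees rooted at the successors, of depth $O(n)$ and degree $2^{O(n)}$.

(iv) Use induction on time. Apart from (S2), a step that changes a non-empty $\alt_x$ recomputes it in (S3). The non-state children of $x$ and their alternative sets have only increased since the previous computation. \qed
\end{proof}

\begin{theorem}\label{thm:time}
Every run terminates, and a run of delay $K$ takes time at most $(K+1)\cdot2^{O(n^2)}$.
\end{theorem}
\begin{proof}
Call a step \emph{minor} if it is an update that changes only the rescuers of its node. Any other step expands, defines, closes or creates a node, or enlarges some $\alt_x$. By Prop.~\ref{prop:facts} there are $2^{O(n^2)}$ such steps.

Within a block of consecutive minor steps, the only inputs of \detsts$(x)$ that vary are the $\prs_y$ with $y\older x$. So after updating $x$, the node $x$ is not outdated, and whether an older node is outdated has not changed. List the open nodes from oldest to newest, writing $1$ for outdated ones and $0$ for the others. Each step decreases this word lexicographically, so the block is finite. Also, the urgent node stays urgent until it is updated, and later urgent nodes in the block are newer. Hence the block has at most $(K+1)N$ steps.

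Since $D_x$ is cached, testing all rules at all nodes and applying one takes time polynomial in $N$ and $2^n$. \qed
\end{proof}

\begin{definition}
Let $T$ be the graph formed by $\ok$, the pairs at nodes that are not closed, and the arrows between them. For a set $U$ of nodes, a vertex of $T$ is \emph{outside} $U$ if it is $\ok$ or a pair at a node not in $U$. Let $\out_U(Q)$ consist of the first vertices outside $U$ on the paths from $Q$; it is $\{Q\}$ if $Q$ is outside $U$. We use this for $U=\{y\mid y\older x\}$ and $U=\{y\mid y\sqsubseteq x\}$, writing $\out_{\older x}$ and $\out_{\sqsubseteq x}$.
\end{definition}

\begin{lemma}\label{lem:exits}
If no node is outdated, then $\prs(P)=\out_{\sqsubseteq x}(P)$ for every pair $P$ at an open node $x$.
\end{lemma}
\begin{proof}
We use induction on $x$ along $\older$, and first show $D_x(Q)=\out_{\older x}(Q)$ for all vertices $Q$ of $T$. This is trivial unless $Q$ is at a node $y\older x$. In that case a path from $Q$ cannot leave the nodes $\older x$ without leaving the nodes $\sqsubseteq y$, so
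\[
\out_{\older x}(Q)=\bigcup_{Q'\in\out_{\sqsubseteq y}(Q)}\out_{\older x}(Q') .
\]
By the induction hypothesis the union ranges over $\prs(Q)$. So $\out_{\older x}$ obeys the terminating recursion that defines $D_x$, and the two agree.

Since $D_x$ discards pairs at closed nodes, $\Lambda(P)$ therefore consists of the vertices at which paths from $P$ first return to $x$ or leave the nodes $\sqsubseteq x$. The filter concatenates such path segments until one leaves, and so yields $\out_{\sqsubseteq x}(P)$. As $x$ is not outdated, this is the stored value. \qed
\end{proof}

\begin{corollary}\label{cor:reach}
\begin{enumerate}
\item[(i)] If Rule~4 is applicable to $P$, then every vertex reachable from $P$ in $T$ is a pair at an open node.
\item[(ii)] If no rule is applicable, then $\ok$ is reachable from every vertex of $T$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) If $P$ is at $x$, no path from $P$ leaves the nodes $\sqsubseteq x$, and these are defined.
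(ii) All nodes are defined. If $P$ cannot reach $\ok$, choose a pair $Q$ reachable from $P$ whose node is newest. Then $\prs(Q)=\emptyset$, so Rule~4 applies. \qed
\end{proof}

\begin{definition}
Let each world $w$ of a model be labelled with a formula set $L(w)$. A \emph{chain} is a finite sequence of elements $(w,\varphi)$ with $\varphi\in L(w)$. Each move goes from $(w,\dia{l}\chi)$ to $(v,\chi)$ with $w\,R_l\,v$, or from $(w,\varphi)$ to $(w,\psi)$ with $\varphi\red\psi$. A chain is \emph{fulfilling} if its last formula is not an eventuality.
\end{definition}

\begin{theorem}\label{thm:sound}
If $\rt$ is open at the end of a run, then $\phi$ is satisfiable.
\end{theorem}
\begin{proof}
At the end all nodes are defined and none is outdated. So all children of an open state are open, every open non-state has an open child, and open special nodes are compatible. By Prop.~\ref{prop:facts}(ii), every open non-state leads through open non-states to an open state.

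Take the open states as worlds, label $s$ with $\Gamma_s$, and make $p$ true at $s$ iff $p\in\Gamma_s$. Write $s\Rightarrow_l t$ if a path leads from $s$ to $t$ through one or more open non-states with parent program $l$. Let $s\,R_l\,t$ iff $s\Rightarrow_l t$ or $t\Rightarrow_{l^\smile}s$. For all worlds $s,t$:
\begin{enumerate}
\item[(a)] $\Gamma_s$ contains no $\varphi$ together with $\opp\varphi$. It contains all components of its $\alpha$-formulae and some component of each of its $\beta$-formulae.
\item[(b)] If $\dia{l}\chi\in\Gamma_s$, then $\chi\in\Gamma_u$ for some $u$ with $s\,R_l\,u$.
\item[(c)] If $[l]\chi\in\Gamma_s$ and $s\,R_l\,t$, then $\chi\in\Gamma_t$.
\item[(d)] If $\varphi\in\Gamma_s$, then a fulfilling chain starts at $(s,\varphi)$.
\end{enumerate}
Every state but $\rt$ has the set of a special node, which gives (a). The construction of successors and Prop.~\ref{prop:facts}(ii) give (b), and (c) when $s\Rightarrow_l t$. If $t\Rightarrow_{l^\smile}s$, then (c) is the compatibility of the last non-state on that path.

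For (d), the annotation of a special node with the set $\Gamma_s$ leads from $\varphi$ to a non-eventuality or an \lp-formula; at $\rt$ the only formula is an \lp-formula already. So assume that $\varphi=\dia{l}\chi$ is an eventuality. We use induction on the distance from $(s,\varphi)$ to $\ok$ in $T$, which is finite by Corollary~\ref{cor:reach}(ii). Follow a shortest path until it next meets a pair $(t,\psi)$ at a state, or $\ok$. In the latter case let $\psi$ be the non-eventuality that caused the arrow to $\ok$, and continue from the last node through open non-states to an open state $t$. In both cases $s\Rightarrow_l t$, and $\Gamma_t$ includes the sets of the non-states passed. The annotations used on the way lead from $\chi$ to $\psi$, so there is a chain from $(s,\varphi)$ to $(t,\psi)$. It is fulfilling, or the induction hypothesis extends it to a fulfilling chain.

We now show by induction on size that $\varphi\in\Gamma_s$ implies $s\Vdash\varphi$. Unless $\varphi$ is $\dia{\gamma^*}\chi$ or $[\gamma^*]\chi$, this follows at once from (a)--(c), as the formulae they provide are smaller.

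Let $\varphi=\dia{\gamma^*}\chi$ and take the chain from (d). Until it first moves from $\varphi$ to $\chi$, its formulae have the form $\dia{\delta_1}\dots\dia{\delta_k}\varphi$ with subprograms $\delta_i$ of $\gamma$. These are eventualities, so that move occurs. There $\chi$ is true by induction, and truth propagates backwards along the chain. For a move from $\dia{\psi?}\chi'$ to $\chi'$ this uses that $\psi$ is in the label by (a), and hence true by induction.

Let $\varphi=[\gamma^*]\chi$. For every subprogram $\delta$ of $\gamma^*$, including $\gamma^*$ itself, and all worlds $u,t$ and formulae $\chi'$,
\[
[\delta]\chi'\in\Gamma_u\ \text{ and }\ u\,R_\delta\,t\quad\text{imply}\quad\chi'\in\Gamma_t .
\]
This follows from (a) and (c) by induction on $\delta$. In the case $\delta=\psi?$ we have $u\Vdash\psi$, so $\opp\psi\notin\Gamma_u$ by the outer induction, and (a) gives $\chi'\in\Gamma_u$. Hence $\chi$ is in the label of every $R_{\gamma^*}$-successor of $s$, and is true there.

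In particular $\rt\Vdash\dia{d}\phi$, so $\phi$ is satisfiable. \qed
\end{proof}

For the converse, fix any model and label each world with the formulae true there. If $w\,R_\gamma\,v$ and $v\Vdash\chi$, then a chain leads from $(w,\dia{\gamma}\chi)$ to $(v,\chi)$. This follows by induction on $\gamma$, with an inner induction on the number of iterations for a star. Removing leading diamonds in this way shows that a fulfilling chain starts at $(w,\varphi)$ whenever $w\Vdash\varphi$. The \emph{rank} $r(w,\varphi)$ is the length of a shortest one. If $\varphi$ is an eventuality, the first move of a shortest chain lowers the rank.

\begin{definition}
A world $w$ \emph{matches} a node $x$ if $w\Vdash\Gamma_x$ and $r(w,\ann_x(\varphi))<r(w,\varphi)$ whenever $\ann_x(\varphi)$ is defined. A world \emph{avoids} $\alt_x$ if it falsifies some formula of each set in $\alt_x$. We say that $w$ \emph{realises} $x$ if it matches $x$ and
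\begin{itemize}
\item $x$ is a state and $w$ avoids $\alt_x$, or
\item $x$ is a non-state and some $v$ with $v\,R_{\ppr_x}\,w$ avoids $\alt_x$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:step}
Let $w$ realise $x$.
\begin{enumerate}
\item[(i)] Let $x$ be a non-state which is open and not outdated, or which has just been closed by (S3). Then $w$ realises a child of $x$.
\item[(ii)] Let $x$ be a state and $y$ the successor of $\dia{l}\chi$, with $\alt_y\subseteq\alt_x$. Then every $u$ with $w\,R_l\,u$ and $u\Vdash\chi$ realises $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A non-state child $y$ has $\ppr_y=\ppr_x$ and $\alt_y\subseteq\alt_x$, so $w$ realises it if $w$ matches it. At an $\alpha/\beta$-node, take a child whose new formulae are true at $w$. If the chosen formula is an eventuality, take the child given by the first move of a shortest chain. At a special node, $w$ matches its state $t$. Either $w$ realises $t$, or $w\Vdash\Delta$ for some $\Delta\in\alt_t$. In the second case $w$ matches the extension of $x$ by $\Delta$, which exists by (S1).

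(ii) We have $u\Vdash\Gamma_y$, the annotation of $y$ is empty, and $w$ avoids $\alt_y$. \qed
\end{proof}

\begin{lemma}\label{lem:closed}
No world realises a closed node.
\end{lemma}
\begin{proof}
The status of a closed node is final. So consider the first step that produces a closed node $x$ realised by a world $w$.

It is not an expansion, since $\Gamma_x$ is true at $w$ and ranks decrease along $\ann_x$. It is not (S1), since every $v$ with $v\,R_{\ppr_x}\,w$ satisfies $\Delta_x$. It is not (S2) or (S3), since Lemma~\ref{lem:step} would give a realised child that was closed earlier.

So the step applies Rule~4 to a pair $P$ at $x$. Consider the moment before it, when $w$ already realises $x$, no node is outdated, and no closed node is realised. Call $(z,\psi,u)$ \emph{good} if $(z,\psi)$ is reachable from $P$ in $T$ and $u$ realises $z$. The pair $P$ and the world $w$ form a good triple. In any good triple, $z$ is open and $(z,\psi)$ has no arrow to $\ok$, by Corollary~\ref{cor:reach}(i). From it we obtain a good triple at a child $y$ of $z$.
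\begin{itemize}
\item If $z$ is a state, then $\psi=\dia{l}\chi$. Let the first move of a shortest chain from $(u,\psi)$ lead to $(u',\chi)$. The successor $y$ of $\psi$ has $\alt_y\subseteq\alt_z$ by (S3), so $u'$ realises $y$ and $y$ is not closed. Thus $(y,\chi,u')$ is good, and $r(u',\chi)<r(u,\psi)$.
\item Otherwise $u$ realises a child $y$ by Lemma~\ref{lem:step}(i), and $y$ is not closed. There is an arrow $(z,\psi)\to(y,\psi')$, where $\psi'$ is $\psi$ or $\defer(z,\psi)$. Thus $(y,\psi',u)$ is good, and $r(u,\psi')\le r(u,\psi)$ because $u$ matches $z$.
\end{itemize}
Iterating gives an infinite path on which the rank never rises, and falls at every state. By Prop.~\ref{prop:facts}(ii) the path visits states infinitely often, a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:complete}
If $\phi$ is satisfiable, then $\rt$ is open at the end of every run.
\end{theorem}
\begin{proof}
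Let $w\Vdash\phi$. As $d$ does not occur in $\phi$, we may assume $w\,R_d\,w$. Then $w$ matches $\rt$, and realises it since $\alt_\rt=\emptyset$. By Lemma~\ref{lem:closed} the root is not closed. At the end of the run it is defined, and hence open. \qed
\end{proof}

\end{document}
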